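\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Span}{span}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Controllability of a simplified fluid-structure interaction system:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
We consider the Stokes equations in a periodic channel, coupled with a heat equation on one of the walls. Buffe and Takahashi proved by Carleman estimates that this system is null-controllable from any open set, with a cost of order $\exp(C/T^\gamma)$ for every $\gamma>1$. We give a short proof of their theorem, based on the energy identity, an ordinary differential equation for the vorticity and Lagrange interpolation. It needs no Carleman estimate and no estimate of the pressure. The same argument yields $\gamma=1$, with one scalar control supported in any set of positive measure.
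\end{abstract}

\section{Introduction}

A standard description of blood flow in a vessel couples the Navier-Stokes equations with a beam equation for the wall (see \cite{QTV}). One obstacle to the control of such systems is that the wall is driven by the trace of the pressure, which is a nonlocal quantity. Buffe and Takahashi \cite{BT} studied this obstacle on a linear model, in which the fluid domain is fixed and the velocity of the wall solves a heat equation. With
$$
\cI:=\mathbb{R}/(2\pi\mathbb{Z}),\quad \Omega:=\cI\times(0,1),\quad \Gamma_0:=\cI\times\{0\},\quad \Gamma_1:=\cI\times\{1\},
$$
their model is
\begin{equation}\label{sys}
\left\{\begin{array}{rl}
\partial_t w-\Delta w+\nabla\pi=1_\omega f & \text{in } (0,T)\times\Omega,\\
\div w=0 & \text{in } (0,T)\times\Omega,\\
w=0 & \text{on } (0,T)\times\Gamma_0,\\
w=\zeta e_2 & \text{on } (0,T)\times\Gamma_1,\\
\partial_t\zeta-\partial_{x_1}^2\zeta=-\mathbb{T}(w,\pi)n_{|\Gamma_1}\cdot e_2 & \text{in } (0,T)\times\cI,\\
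w(0,\cdot)=w^0,\quad \zeta(0,\cdot)=\zeta^0. &
\end{array}\right.
\end{equation}
Here $(e_1,e_2)$ is the canonical basis, $n$ is the outer normal, $\mathbb{T}(w,\pi)=\nabla w+(\nabla w)^*-\pi I_2$, and the control $f$ acts in $\omega\subset\Omega$. The state space is
$$
\cH:=\left\{[u,\eta]\in L^2(\Omega)^2\times L^2(\cI)\ ;\ \div u=0,\ \ u_2=0 \text{ on }\Gamma_0,\ \ u_2=\eta\text{ on }\Gamma_1,\ \ \int_\cI\eta\,dx_1=0\right\},
$$
with the $L^2$ scalar product. The problem is self-adjoint, so after time reversal the adjoint system is \eqref{sys} with $f=0$. We write $[u,\eta]$ for its solutions and $[u^0,\eta^0]$ for their initial data.

The main theorem of \cite{BT} (Theorem 1.1 there) asserts that if $\omega$ is open and nonempty and $\gamma>1$, then for some $C_0>0$, all $T\in(0,1)$ and all $[u^0,\eta^0]\in\cH$,
\begin{equation}\label{obsBT}
\left\|[u(T,\cdot),\eta(T,\cdot)]\right\|_\cH^2\leq C_0\exp\left(\frac{C_0}{T^\gamma}\right)\iint_{(0,T)\times\omega}|u|^2\,dt\,dx,
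\end{equation}
and that \eqref{sys} is therefore null-controllable in any time. The proof, which is the only one we are aware of, follows the spectral method of \cite{LR}. It combines a Carleman estimate for the pressure, a separate study of its high tangential frequencies, interpolation inequalities for Dirichlet and Ventcel conditions (the latter relying on \cite{Buffe}), and a Paley-Wiener construction of controls for the low modes.

Several related results are available. For the Stokes system with Dirichlet conditions, one can mention \cite{CG} (controls with a vanishing component), \cite{CL} (spectral inequality and cost $e^{C/T}$), \cite{CSZ} (measurable control sets) and \cite{CFS} (cost $e^{C/T}$ with a vanishing component). Systems in which the wall is a damped beam are treated in \cite{BT2,BDZ}.

The purpose of this article is to prove \eqref{obsBT} by elementary means. The argument gives the following stronger statement.

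\begin{Theorem}\label{Tmain}
Let $\omega\subset\Omega$ be a measurable set of positive measure. There is $C_0>0$ such that, for all $T\in(0,1]$ and $[u^0,\eta^0]\in\cH$, the solution of the adjoint system satisfies
\begin{equation}\label{obs}
\left\|[u(T,\cdot),\eta(T,\cdot)]\right\|_\cH^2\leq \exp\left(\frac{C_0}{T}\right)\iint_{(0,T)\times\omega}|u_1|^2\,dt\,dx.
\end{equation}
Consequently, for all $T>0$ and $[w^0,\zeta^0]\in\cH$, some control $f=g\,e_1$ with $g\in L^2((0,T)\times\omega)$ drives the solution of \eqref{sys} to $w(T,\cdot)=0$, $\zeta(T,\cdot)=0$.
\end{Theorem}

Since $|u_1|\leq|u|$ and $1/T\leq 1/T^\gamma$ for $T<1$, Theorem \ref{Tmain} contains the theorem of \cite{BT}.

\begin{Remark}
The proof rests on one observation. For an eigenvector with eigenvalue $\lambda$, the pair formed by $\partial_{x_2}u_1$ and the vorticity solves an equation $\partial_{x_2}^2X=MX$, where $M$ is a constant $2\times2$ matrix of norm $\lambda$. Both entries of $X$ are controlled by the energy. This bounds all the derivatives of \emph{odd} order of $u_1$ in $x_2$, on the whole channel and without any boundary term. Odd orders are enough, because the remainder in Taylor's formula involves a single derivative, whose order we may choose.

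The argument uses the flat geometry and the constant coefficients of \eqref{sys}, and is in this respect less flexible than Carleman estimates.
\end{Remark}

\begin{Remark}
The other ingredients are known, and we prove them here in the form that we need. The passage from a spectral inequality to observability is due to Lebeau and Robbiano \cite{LR}; we use the telescoping version of Miller \cite{Miller}, which also appears in \cite{BT}. Deducing a spectral inequality from bounds on derivatives is the method of Kovrijkine \cite{Kov}, put in an abstract form by Egidi and Seelmann \cite{ES}; see also \cite{AEWZ} for the use of analyticity on measurable sets. Lemma \ref{L1D} is Taylor's formula together with a crude form of the inequality of Remez \cite{Remez}, and an argument of the same type is given in \cite[Appendix A]{Marbach}. Finally, it is classical to remove the pressure by differentiating the equations (see, for instance, \cite{CG,CL}) and to reduce the Stokes system in a channel to ordinary differential equations (see, for instance, \cite{CMR}). Our contribution is Proposition \ref{Pvel} and its use in place of the Carleman estimates.
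\end{Remark}

\begin{Remark}
One cannot replace $u_1$ by $u_2$ in \eqref{obs}: the shear flow $u=e^{-\pi^2t}\sin(\pi x_2)e_1$, $\eta=0$ solves the adjoint system.
\end{Remark}

The article is organized as follows. Section \ref{Sec_gen} reduces observability to a spectral inequality. In Section \ref{Sec_fun}, we introduce the operator associated with \eqref{sys} and state this inequality. Section \ref{Sec_vel} contains the estimates on the derivatives of $u_1$, and Section \ref{Sec_spec} completes the proof.

\begin{Notation}
Functions are complex-valued; for real data, a real control is obtained by taking the real part. We write $\partial_i$ for $\partial_{x_i}$, $|E|$ for the Lebesgue measure of $E$, and $\|\cdot\|_E$ for the norm of $L^2(E)$.
\end{Notation}

\section{Reduction to a spectral inequality}\label{Sec_gen}

In this section, $\cH$ and $\cU$ are arbitrary Hilbert spaces, $A$ is a nonnegative self-adjoint operator on $\cH$ with compact resolvent, and $B\in\mathcal{L}(\cU,\cH)$ has norm at most $1$. Let $\cH_\Lambda$ be the span of the eigenvectors of $A$ with eigenvalues at most $\Lambda$, and let $\Pi_\Lambda$ be the orthogonal projection onto $\cH_\Lambda$.

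\begin{Theorem}\label{Tabs}
Suppose that, for some $C_1>0$,
\begin{equation}\label{specabs}
\|z\|_\cH\leq e^{C_1\sqrt\Lambda}\|B^*z\|_\cU\qquad(\Lambda\geq1,\ z\in\cH_\Lambda).
\end{equation}
Then there is $C_0>0$ such that
\begin{equation}\label{obsabs}
\|e^{-TA}z^0\|_\cH^2\leq e^{C_0/T}\int_0^T\|B^*e^{-tA}z^0\|_\cU^2\,dt\qquad(T\in(0,1],\ z^0\in\cH).
\end{equation}
\end{Theorem}

By the usual duality (\cite[Theorem 11.2.1]{TW}), the estimate \eqref{obsabs} at time $T$ implies that for each $y^0\in\cH$ there is $g\in L^2(0,T;\cU)$ for which the solution of $y'+Ay=Bg$, $y(0)=y^0$ satisfies $y(T)=0$. For $T>1$, one takes the control at time $1$ and extends it by zero.

\begin{proof}[Proof of Theorem \ref{Tabs}]
For any $z\in\cH$, \eqref{specabs} applied to $\Pi_\Lambda z$ and the triangle inequality give
$$
\|z\|_\cH\leq e^{C_1\sqrt\Lambda}\left(\|B^*z\|_\cU+2\|z-\Pi_\Lambda z\|_\cH\right).
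$$
Let $z(t):=e^{-tA}z^0$ and $\tau\in(0,1]$. For $t\in(3\tau/4,\tau)$, we have
$$
\|z(\tau)\|_\cH\leq\|z(t)\|_\cH,\qquad \|z(t)-\Pi_\Lambda z(t)\|_\cH\leq e^{-\Lambda\tau/4}\|z(\tau/2)\|_\cH.
$$
We apply the first estimate to $z(t)$, square it and average over these $t$:
$$
\|z(\tau)\|_\cH^2\leq\frac8\tau\,e^{2C_1\sqrt\Lambda}\left(\int_{\tau/2}^{\tau}\|B^*z(t)\|_\cU^2\,dt+e^{-\Lambda\tau/2}\|z(\tau/2)\|_\cH^2\right).
$$
Fix $R\geq1$ so large that $C_0:=2C_1R+8$ satisfies $4C_0\leq R^2$, and take $\Lambda=R^2/\tau^2$. The factor in front of the bracket is at most $e^{C_0/\tau}$, and $e^{-\Lambda\tau/2}\leq e^{-2C_0/\tau}$. Hence $\Phi(\tau):=e^{-C_0/\tau}\|z(\tau)\|_\cH^2$ satisfies
$$
\Phi(\tau)-\Phi(\tau/2)\leq\int_{\tau/2}^{\tau}\|B^*z(t)\|_\cU^2\,dt.
$$
Since $\Phi(\tau)\to0$ as $\tau\to0$, the sum of these inequalities over $\tau=T,T/2,T/4,\dots$ is \eqref{obsabs}.
\end{proof}

\section{Functional setting and statement of the spectral inequality}\label{Sec_fun}

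\subsection{The operator and its eigenvectors}

We return to the space $\cH$ of the introduction and use the same energy space as \cite{BT}:
$$
\cV:=\left\{[u,\eta]\in\cH\cap\left(H^1(\Omega)^2\times H^1(\cI)\right)\ ;\ u_1=0\text{ on }\Gamma_0\cup\Gamma_1\right\},
\qquad
\|[u,\eta]\|_\cV^2:=\|\nabla u\|_\Omega^2+\|\partial_1\eta\|_\cI^2.
$$
By the Poincar\'e inequality and the Rellich theorem, $\cV$ is a Hilbert space, compactly embedded in $\cH$.

It is also dense in $\cH$. Indeed, let $[u,\eta]\in\cH$ be orthogonal to $\cV$. By de Rham's theorem, $u=\nabla q$ with $q\in H^1(\Omega)$, so that by Green's formula
$$
\langle[u,\eta],[v,\xi]\rangle_\cH=\int_\cI\left(q_{|\Gamma_1}+\eta\right)\overline\xi\,dx_1\qquad([v,\xi]\in\cH).
$$
If $\psi\in C^\infty(\cI)$ and $\phi(x_2):=3x_2^2-2x_2^3$, then $[(-\psi\phi',\psi'\phi),\psi']\in\cV$. Testing with these elements shows that $q_{|\Gamma_1}+\eta$ is constant. The choice $[v,\xi]=[u,\eta]$ then gives $[u,\eta]=0$.

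Let $A$ be the operator on $\cH$ associated with the scalar product of $\cV$:
\begin{equation}\label{defA}
\langle Az,y\rangle_\cH=\langle z,y\rangle_\cV\qquad(z\in\mathcal{D}(A),\ y\in\cV).
\end{equation}
It is self-adjoint and positive, with compact resolvent. We define $B\in\mathcal{L}(L^2(\omega),\cH)$ by $B^*[u,\eta]:=(u_1)_{|\omega}$, so that $\|B\|\leq1$.

To relate these operators to \eqref{sys}, note that $\partial_2w_2=-\partial_1w_1=0$ on $\Gamma_1$, and so the force on the wall is $\pi_{|\Gamma_1}$. When the fluid equation is tested against $v$ and the wall equation against $\xi$, with $[v,\xi]\in\cV$, the two pressure terms therefore cancel. The resulting weak formulation of \eqref{sys} with $f=ge_1$ is $y'+Ay=Bg$, where $y=[w,\zeta]$. As in \cite{BT}, solutions are understood in the sense of this evolution equation. In particular, the solution of the adjoint system is $e^{-tA}[u^0,\eta^0]$.

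The translations in $x_1$ are unitary on $\cH$ and on $\cV$, so they commute with $A$ and can be simultaneously diagonalized on each eigenspace. This provides an orthonormal basis $z^{(j)}=[u^{(j)},\eta^{(j)}]$ of $\cH$ such that
\begin{equation}\label{basis}
Az^{(j)}=\lambda_jz^{(j)},\qquad\partial_1z^{(j)}=ik_jz^{(j)},\qquad k_j\in\mathbb{Z}.
\end{equation}
By \eqref{defA}, every finite sum satisfies the energy estimate
\begin{equation}\label{energy}
\Big\|\sum_ja_j\nabla u^{(j)}\Big\|_\Omega^2\leq\Big\|\sum_ja_jz^{(j)}\Big\|_\cV^2=\sum_j\lambda_j|a_j|^2.
\end{equation}
Moreover,
\begin{equation}\label{klambda}
k_j^2=\|\partial_1z^{(j)}\|_\cH^2\leq\|z^{(j)}\|_\cV^2=\lambda_j.
\end{equation}

\subsection{The spectral inequality}

Recall that $\cH_\Lambda=\Span\{z^{(j)}\ ;\ \lambda_j\leq\Lambda\}$.

\begin{Theorem}\label{Tspec}
Let $\omega\subset\Omega$ be a measurable set of positive measure. There is $C_1>0$ such that
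$$
\|z\|_\cH\leq e^{C_1\sqrt\Lambda}\|u_1\|_\omega\qquad(\Lambda\geq1,\ z=[u,\eta]\in\cH_\Lambda).
$$
\end{Theorem}

This is hypothesis \eqref{specabs}, so Theorem \ref{Tmain} follows from Theorems \ref{Tabs} and \ref{Tspec}. The next two sections prove Theorem \ref{Tspec}.

\section{Estimates on the horizontal velocity}\label{Sec_vel}

We show that, on $\cH_\Lambda$, the component $u_1$ controls the whole state and each derivative of $u_1$ costs a factor $\sqrt\Lambda$.

\begin{Proposition}\label{Pvel}
Let $\Lambda\geq1$ and $z=[u,\eta]\in\cH_\Lambda$. Then $u\in C^\infty(\overline\Omega)^2$,
\begin{equation}\label{lower}
\|z\|_\cH\leq\sqrt{3\Lambda}\,\|u_1\|_\Omega,
\end{equation}
and for every odd integer $N\geq1$,
\begin{equation}\label{bern}
\|\partial_1^Nu_1\|_\Omega+\|\partial_2^Nu_1\|_\Omega\leq3\Lambda^{N/2}\|z\|_\cH.
\end{equation}
\end{Proposition}

\begin{proof}
Consider first one eigenvector and its vorticity $\theta^{(j)}:=\partial_2u_1^{(j)}-\partial_1u_2^{(j)}$. Taking $z=z^{(j)}$ and $y=[(\partial_2\varphi,-\partial_1\varphi),0]$ with $\varphi\in C_c^\infty(\Omega)$ in \eqref{defA}, we find $-\Delta\theta^{(j)}=\lambda_j\theta^{(j)}$. Since $\div u^{(j)}=0$, we also have $\Delta u^{(j)}=(\partial_2\theta^{(j)},-\partial_1\theta^{(j)})$. By \eqref{basis}, these are ordinary differential equations in $x_2$ with constant coefficients. Thus $\theta^{(j)}$ and $u^{(j)}$ are smooth on $\overline\Omega$, and
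$$
\partial_2^2\begin{bmatrix}\partial_2u_1^{(j)}\\[1mm] \theta^{(j)}\end{bmatrix}
=M_j\begin{bmatrix}\partial_2u_1^{(j)}\\[1mm] \theta^{(j)}\end{bmatrix},
\qquad
M_j:=\begin{bmatrix}k_j^2&k_j^2-\lambda_j\\[1mm] 0&k_j^2-\lambda_j\end{bmatrix}.
$$
By \eqref{klambda}, the absolute values in each row of $M_j$ add up to at most $\lambda_j$. The largest such row sum is a submultiplicative norm, so the first row $(b_j,c_j)$ of $M_j^m$ satisfies $|b_j|+|c_j|\leq\lambda_j^m$. For $N=2m+1$, we obtain
$$
\partial_2^Nu_1^{(j)}=b_j\,\partial_2u_1^{(j)}+c_j\,\theta^{(j)}=(b_j+c_j)\,\partial_2u_1^{(j)}-c_j\,\partial_1u_2^{(j)}.
$$

Now let $z=\sum_{\lambda_j\leq\Lambda}a_jz^{(j)}$. This identity and two applications of \eqref{energy} yield
$$
\|\partial_2^Nu_1\|_\Omega\leq\Big\|\sum_{\lambda_j\leq\Lambda}a_j(b_j+c_j)\nabla u^{(j)}\Big\|_\Omega+\Big\|\sum_{\lambda_j\leq\Lambda}a_jc_j\nabla u^{(j)}\Big\|_\Omega\leq2\Lambda^{m+1/2}\|z\|_\cH.
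$$
By \eqref{basis} and \eqref{klambda}, $u_1$ is a trigonometric polynomial in $x_1$ of degree at most $\sqrt\Lambda$. Hence $\|\partial_1^Nu_1\|_\Omega\leq\Lambda^{N/2}\|u_1\|_\Omega$ by Parseval's identity, and \eqref{bern} follows.

Finally, incompressibility and the boundary conditions give
$$
u_2(x_1,x_2)=-\int_0^{x_2}\partial_1u_1(x_1,s)\,ds,\qquad\eta(x_1)=u_2(x_1,1).
$$
Both $\|u_2\|_\Omega$ and $\|\eta\|_\cI$ are thus at most $\|\partial_1u_1\|_\Omega\leq\sqrt\Lambda\,\|u_1\|_\Omega$, which proves \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{Tspec}}\label{Sec_spec}

\subsection{Two interpolation inequalities}

The results of this subsection concern arbitrary smooth functions.

\begin{Lemma}\label{L1D}
Given $0<\delta\leq1$, there is $K\geq1$ with the following property. If $J=[0,L]$ with $1\leq L\leq2\pi$, and $E\subset J$ is measurable with $|E|\geq\delta$, then
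$$
\|F\|_J\leq K^N\left(\|F\|_E+\frac{\|F^{(N)}\|_J}{N!}\right)\qquad(N\geq1,\ F\in C^N(J)).
$$
\end{Lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $F$ at $0$ of order $N-1$. The remainder $F-P$ is the convolution on $J$ of $F^{(N)}$ with $s^{N-1}/(N-1)!$, so by Young's inequality
\begin{equation}\label{taylor}
\|F-P\|_J\leq\frac{L^N}{N!}\|F^{(N)}\|_J.
\end{equation}

Cut $J$ into $2N$ consecutive intervals, each of which meets $E$ in a set of measure $h:=|E|/(2N)$. For $1\leq l\leq N$, the interval of rank $2l-1$ contains a point $s_l$ such that $|P(s_l)|\leq h^{-1/2}\|P\|_E$. The intervals of even rank have length at least $h$, so $|s_l-s_m|\geq|l-m|h$. Lagrange's formula then gives, for $s\in J$,
$$
|P(s)|\leq\sum_{l=1}^N|P(s_l)|\prod_{m\neq l}\frac{|s-s_m|}{|s_l-s_m|}
\leq\frac{\|P\|_E}{h^{1/2}}\sum_{l=1}^N\frac{(L/h)^{N-1}}{(l-1)!\,(N-l)!}
=\frac{\|P\|_E}{h^{1/2}}\,\frac{(2L/h)^{N-1}}{(N-1)!}.
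$$
We integrate over $J$ and use $(L/h)^{1/2}\leq2L/h\leq4LN/\delta$ and $N^N/(N-1)!\leq Ne^N\leq(2e)^N$. This yields
$$
\|P\|_J\leq D^N\|P\|_E,\qquad D:=16\pi e/\delta.
$$
Therefore $\|F\|_J\leq D^N\|F\|_E+(D^N+1)\|F-P\|_J$, and \eqref{taylor} gives the result with $K=4\pi D$.
\end{proof}

\begin{Lemma}\label{L2D}
If $\omega\subset\Omega$ has positive measure, there is $K\geq1$ such that
$$
\|F\|_\Omega\leq K^N\left(\|F\|_\omega+\frac{\|\partial_1^NF\|_\Omega+\|\partial_2^NF\|_\Omega}{N!}\right)\qquad(N\geq1,\ F\in C^N(\overline\Omega)).
$$
\end{Lemma}

\begin{proof}
By Fubini's theorem, there are $\delta\in(0,1]$ and $E\subset(0,1)$ with $|E|\geq\delta$ such that the horizontal section of $\omega$ at each height $x_2\in E$ has measure at least $\delta$. We apply Lemma \ref{L1D} on each vertical segment, then on each horizontal segment at a height in $E$, and take the $L^2$ norm in the remaining variable:
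$$
\|F\|_\Omega\leq K^N\left(\|F\|_{\cI\times E}+\frac{\|\partial_2^NF\|_\Omega}{N!}\right),
\qquad
\|F\|_{\cI\times E}\leq K^N\left(\|F\|_\omega+\frac{\|\partial_1^NF\|_\Omega}{N!}\right).
$$
The result follows, with $K^2$ in place of $K$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Tspec}]
Let $\Lambda\geq1$, $z=[u,\eta]\in\cH_\Lambda$, and let $N$ be odd. We use successively \eqref{lower}, Lemma \ref{L2D} with $F=u_1$, \eqref{bern} and $N!\geq(N/e)^N$:
$$
\|z\|_\cH\leq\sqrt{3\Lambda}\,K^N\|u_1\|_\omega+3\sqrt{3\Lambda}\left(\frac{eK\sqrt\Lambda}{N}\right)^N\|z\|_\cH.
$$
Choose for $N$ the smallest odd integer with $N\geq e^2K\sqrt\Lambda$. Then $N\geq7\sqrt\Lambda$, and the coefficient of $\|z\|_\cH$ on the right is at most $6\sqrt\Lambda\,e^{-7\sqrt\Lambda}\leq6e^{-6}<1/2$. The last term can thus be absorbed, which leaves
$$
\|z\|_\cH\leq2\sqrt{3\Lambda}\,K^{e^2K\sqrt\Lambda+2}\|u_1\|_\omega\leq e^{C_1\sqrt\Lambda}\|u_1\|_\omega,
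$$
where $C_1$ depends only on $\omega$. This proves Theorem \ref{Tspec}, and with it Theorem \ref{Tmain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEWZ}
J.~Apraiz, L.~Escauriaza, G.~Wang, and C.~Zhang.
Observability inequalities and measurable sets.
\emph{J. Eur. Math. Soc.}, 16(11):2433--2475, 2014.

\bibitem{BDZ}
M.~Badra, J.~Dard\'e, and E.~Zongo.
Controllability of a fluid-structure interaction system governed by the heat and damped beam equations.
arXiv:2506.16880, 2025.

\bibitem{Buffe}
R.~Buffe.
Stabilization of the wave equation with Ventcel boundary condition.
\emph{J. Math. Pures Appl.}, 108:207--259, 2017.

\bibitem{BT}
R.~Buffe and T.~Takahashi.
Controllability of a simplified fluid-structure interaction system.
arXiv:2109.00490, 2021.
Published as: Controllability of a Stokes system with a diffusive boundary condition.
\emph{ESAIM Control Optim. Calc. Var.}, 28, Paper No.~63, 2022.
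We refer to the arXiv version.

\bibitem{BT2}
R.~Buffe and T.~Takahashi.
Controllability of a fluid-structure interaction system coupling the Navier-Stokes system and a damped beam equation.
\emph{C. R. Math. Acad. Sci. Paris}, 361, 2023.

\bibitem{CFS}
F.~W. Chaves-Silva, M.~G. Ferreira-Silva, and D.~A. Souza.
Optimal cost for the null controllability of the Stokes system with controls having $n-1$ components and applications.
arXiv:2512.04721, 2025.

\bibitem{CL}
F.~W. Chaves-Silva and G.~Lebeau.
Spectral inequality and optimal cost of controllability for the Stokes system.
\emph{ESAIM Control Optim. Calc. Var.}, 22(4):1137--1162, 2016.

\bibitem{CSZ}
F.~W. Chaves-Silva, D.~A. Souza, and C.~Zhang.
Observability inequalities on measurable sets for the Stokes system and applications.
\emph{SIAM J. Control Optim.}, 58, 2020. arXiv:1708.07165.

\bibitem{CMR}
S.~Chowdhury, D.~Mitra, and M.~Renardy.
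Null controllability of the incompressible Stokes equations in a 2-D channel using normal boundary control.
arXiv:1804.09935, 2018.

\bibitem{CG}
J.-M. Coron and S.~Guerrero.
Null controllability of the $N$-dimensional Stokes system with $N-1$ scalar controls.
\emph{J. Differential Equations}, 246:2908--2921, 2009.

\bibitem{ES}
M.~Egidi and A.~Seelmann.
An abstract Logvinenko-Sereda type theorem for spectral subspaces.
\emph{J. Math. Anal. Appl.}, 500, Paper No.~125149, 2021.

\bibitem{Kov}
O.~Kovrijkine.
Some results related to the Logvinenko-Sereda theorem.
\emph{Proc. Amer. Math. Soc.}, 129:3037--3047, 2001.

\bibitem{LR}
G.~Lebeau and L.~Robbiano.
Contr\^ole exact de l'\'equation de la chaleur.
\emph{Comm. Partial Differential Equations}, 20:335--356, 1995.

\bibitem{Marbach}
F.~Marbach.
Time-iteration methods for controllability.
arXiv:2602.19272, 2026.

\bibitem{Miller}
L.~Miller.
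A direct Lebeau-Robbiano strategy for the observability of heat-like semigroups.
\emph{Discrete Contin. Dyn. Syst. Ser. B}, 14:1465--1485, 2010.

\bibitem{QTV}
A.~Quarteroni, M.~Tuveri, and A.~Veneziani.
Computational vascular fluid dynamics: problems, models and methods.
\emph{Comput. Vis. Sci.}, 2:163--197, 2000.

\bibitem{Remez}
E.~Remez.
Sur une propri\'et\'e extr\'emale des polyn\^omes de Tchebychef.
\emph{Comm. Inst. Sci. Kharkow}, 13:93--95, 1936.

\bibitem{TW}
M.~Tucsnak and G.~Weiss.
\emph{Observation and Control for Operator Semigroups}.
Birkh\"auser, Basel, 2009.

\end{thebibliography}

\end{document}
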